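\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Var}{Var}

\title{\Large\bf Judicious $k$-partitions of $r$-graphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices meets an edge of a hypergraph if it contains a vertex of that edge.
Bollob\'as and Scott conjectured that every $r$-uniform hypergraph with $m$ edges has a vertex partition into $k$ classes, each meeting at least
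\[
        \bigl(1-(1-1/k)^r\bigr)m-o(m)
\]
edges.
For $k\ge3$, the only case known to hold was $r=k=3$, due to Spink and Tiba.
We prove the conjecture for all $k\ge3$ and $r\ge Ck$, where $C$ is an absolute constant.
In this range no error term is needed, the edges may carry weights, and each class may be given its own hypergraph.
We also show that the conjecture is false for $r=k\ge17$ and for $r\le(2-o(1))k$.
Hence the uniformity from which it holds is of order exactly $k$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In this paper an $r$-graph $G$ is a family of $r$-element subsets, called edges, of a finite vertex set $V$.
A set $S\subseteq V$ meets an edge $e$ if $e\cap S\ne\emptyset$, and misses it otherwise.
A weighted $r$-graph is a nonnegative function $w$ on the $r$-subsets of $V$ which is not identically zero.
We put
\[
        |w|=\sum_e w(e),
        \qquad
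        d_w(S)=\sum_{e\cap S\ne\emptyset}w(e).
\]
An ordinary $r$-graph is the case of weights $0$ and $1$.

If the vertices are distributed at random among $k$ classes, then each class meets a proportion $1-(1-1/k)^r$ of the edges on average.
A few vertices of large degree can prevent these $k$ quantities from concentrating, so it is not clear that one partition serves all classes at once.
Questions of this kind, in which a bound is required for every class, were named judicious partitioning problems by Bollob\'as and Scott~\cite{BS1993}.

Much of the work on meeting many edges concerns the case $k=r$.
Here Bollob\'as and Thomason conjectured that every class can meet $rm/(2r-1)$ of the $m$ edges.
Bollob\'as--Reed--Thomason~\cite{BRT} obtained a positive proportion independent of $r$, and Haslegrave proved the conjecture for $r=3$~\cite{Has2012} and the bound $rm/(3r-4)$ for larger $r$~\cite{Has2014}; see Lin--Zeng~\cite{LZr} for recent work.
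The companion problem, in which every class should span few edges, was solved asymptotically for $3$-graphs by Bollob\'as--Scott~\cite{BS1997}, with refinements by Lin--Zeng~\cite{LZerror,LZmixed}.
The two problems coincide when $k=2$.

For hypergraphs with many edges, Bollob\'as and Scott proposed that the random value can always be attained.

\begin{conjecture}[\cite{BS2000}; see also~\cite{ST}]
\label{conj:bs}
Let $r,k\ge2$ be fixed.
Every $r$-graph with $m$ edges has a vertex partition into $k$ classes, each of which meets at least
\[
        \bigl(1-(1-1/k)^r\bigr)m-o(m)
\]
edges.
\end{conjecture}

Large complete $r$-graphs show that the constant cannot be increased.
The case $(r,k)=(3,2)$ follows from~\cite{BS1997}.
The case $(4,2)$ is treated by Hou--Wu--Zeng--Zhu~\cite{HWZZ}, although an error in a key lemma is reported in~\cite{ST}.
For $r=k=3$, Ma--Yu~\cite{MY} obtained $0.65m-o(m)$, and Spink--Tiba~\cite{ST} reached the conjectured value $19m/27-o(m)$ by a computer-assisted argument.
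To our knowledge, the conjecture was not known to hold for any pair with $k\ge3$ and $r\ge4$.

We prove it, in a stronger form, as soon as $r$ is a large multiple of $k$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $k\ge3$ and $r\ge Ck$, and let $w_1,\ldots,w_k$ be weighted $r$-graphs on a common vertex set $V$.
Then there is a partition $V=V_1\cup\cdots\cup V_k$ such that
\[
        d_{w_i}(V_i)\ge\bigl(1-(1-1/k)^r\bigr)|w_i|
        \qquad\text{for every }i\in[k].
\]
In particular, Conjecture~\ref{conj:bs} holds for $k\ge3$ and $r\ge Ck$, with no error term.
\end{theorem}

A linear lower bound on $r$ is necessary.

\begin{theorem}
\label{thm:negative}
Conjecture~\ref{conj:bs} is false in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $2\le r<k$;
\item $r=k\ge17$;
\item $k\le r\le(2-\varepsilon)k$, where $0<\varepsilon<1$ and $k$ is sufficiently large in terms of $\varepsilon$.
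\end{enumerate}
\end{theorem}

Part~(i) is an easy observation, included for completeness; for graphs, the correct constant $1/(k-1)$ is due to Ma--Yan--Yu~\cite{MYY}.
The two theorems determine the range of the conjecture up to a constant factor.

\begin{corollary}
\label{cor:threshold}
For $k\ge3$, there is a least integer $r_0(k)$ such that Conjecture~\ref{conj:bs} holds for all $r\ge r_0(k)$, and
\[
        (2-o(1))k\le r_0(k)\le\lceil Ck\rceil .
\]
\end{corollary}

The value of $C$ given by the proof is very large.
We do not decide the conjecture for $(2-o(1))k<r<Ck$, and Theorem~\ref{thm:main} does not cover $k=2$.
For these pairs we have the following weaker bound, which replaces the factor $k$ of the first moment argument by Euler's number.

\begin{proposition}
\label{prop:factor-e}
Let $r,k\ge2$.
Every weighted $r$-graph $w$ has a vertex partition into $k$ classes, each missing edges of total weight at most $\ee\,(1-1/k)^r|w|$.
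\end{proposition}

The proof has some resemblance to the work of Liu--Luo~\cite{LL} on the $p$-spectral radius of $k$-chromatic $r$-graphs.
They move a vertex from one class to another and redistribute the mass of the two classes, so that the move is judged only after both classes have adjusted to it.
They also pay for the loss caused by integrality with a quadratic stability gain.
Both ideas have loose analogues here, though our hypergraphs have no symmetry.

In our setting the mass of a class is its share of a pool of unassigned vertices.
A moving-knife lemma shows that this mass can be redistributed freely: it suffices that the expected demands of the classes add up to less than the whole pool.
By concavity, a random start gives each class a gain comparable to a variance.
Against this stands the fact that the last vertex taken by a class may cover more than is needed, and this loss can exceed the gain.
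We cancel the loss by transferring to each class some vertices of large marginal value from the next class.
For $k\ge3$ two classes are only weakly correlated, and a Fourier estimate shows that the transfers cost an $O(k/r)$ fraction of the gain.

Several ingredients have earlier sources.
Partitioning in two stages, with the second adapted to the first, goes back to~\cite{BS1997}.
Repairing a random coloring is due to Beck~\cite{Beck}, and random vertex orders were used for hypergraph coloring by Pluh\'ar~\cite{Pluhar} and Cherkashin--Kozik~\cite{CK}.
The remaining attributions are given next to the relevant lemmas.

Section~\ref{sec:preliminaries} sets up notation and proves the moving-knife lemma and the Fourier estimate.
Section~\ref{sec:hitting} bounds the demand of a single class and deduces Proposition~\ref{prop:factor-e}.
Theorems~\ref{thm:main} and~\ref{thm:negative} are proved in Sections~\ref{sec:main} and~\ref{sec:negative}, respectively.
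Two open problems are stated in Section~\ref{sec:concluding}.

\section{Preliminaries}
\label{sec:preliminaries}

Logarithms are natural, $x_+=\max\{x,0\}$, and $\log_+x=\log\max\{x,1\}$.
For a finite set $P$ and $s\in[0,1]$, let $P_s$ be the random subset containing each element independently with probability $s$.
From martingale theory we need only Dynkin's formula for finite Markov chains and the maximal inequality for nonnegative supermartingales.

Given a weighted $r$-graph $w$ on $V$ and a set $S\subseteq V$, define
\[
        U(S)=\sum_{e\cap S=\emptyset}w(e),
        \qquad
        J_v(S)=U(S)-U(S\cup\{v\}),
        \qquad
        b(S)=\frac1r\sum_{v\in V}J_v(S)^2 .
\]
Thus $J_v(S)$ is the weight of the edges which contain $v$ and are missed by $S$.
It follows that
\begin{equation}
\label{eq:marginals}
        \sum_{v\in V}J_v(S)=rU(S),
        \qquad
        0\le J_v(S')\le J_v(S)\le U(S)\quad\text{for }S\subseteq S',
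\end{equation}
and that
\begin{equation}
\label{eq:b}
        b(S)=\sum_{e\cap S=\emptyset}w(e)\cdot\frac1r\sum_{v\in e}J_v(S)\le U(S)^2 .
\end{equation}

The first lemma lets us redistribute mass among the classes.
Its proof runs the moving-knife procedure of Dubins--Spanier~\cite{DS} along a random order, and uses a simple case of predictable sampling (see Kallenberg~\cite{Kallenberg}).

\begin{lemma}
\label{lem:knife}
Let $\mathcal A_1,\ldots,\mathcal A_k$ be families of subsets of a finite set $P$.
If
\[
        \sum_{i=1}^k\int_0^1\PP(P_s\notin\mathcal A_i)\,ds<1,
\]
then there are pairwise disjoint sets $X_1\in\mathcal A_1,\ldots,X_k\in\mathcal A_k$.
\end{lemma}

\begin{proof}
Let $n=|P|$, and let $v_1,\ldots,v_n$ be a uniformly random ordering of $P$.
Put $\sigma_0=0$.
Let $\sigma_i$ be the least $\ell$ with $\sigma_{i-1}\le\ell\le n$ and $\{v_{\sigma_{i-1}+1},\ldots,v_\ell\}\in\mathcal A_i$, and put $\sigma_i=n+1$ if there is no such $\ell$.
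If the required sets do not exist, then $\sigma_k=n+1$ for every ordering.

Fix $i\in[k]$ and $0\le j\le n$, and put $\sigma=\min\{\sigma_{i-1},n-j\}$.
The event $\sigma=\ell$ is determined by $v_1,\ldots,v_\ell$.
Given $v_1,\ldots,v_\sigma$, the remaining elements are therefore in uniformly random order, and the set $X=\{v_{\sigma+1},\ldots,v_{\sigma+j}\}$ has the same conditional distribution as the set of the last $j$ elements.
Hence $X$ is a uniformly random $j$-subset of $P$.

If $\sigma_i-\sigma_{i-1}>j$, then $\sigma=\sigma_{i-1}$ and $X\notin\mathcal A_i$.
Writing $q_{i,j}$ for the proportion of $j$-subsets outside $\mathcal A_i$, we obtain
\[
        \E(\sigma_i-\sigma_{i-1})
        \le\sum_{j=0}^nq_{i,j}
        =(n+1)\int_0^1\PP(P_s\notin\mathcal A_i)\,ds,
\]
because $\int_0^1\binom njs^j(1-s)^{n-j}\,ds=1/(n+1)$.
Summing over $i$ gives $\E\sigma_k<n+1$, so the sets exist.
\end{proof}

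The second lemma compares the marginal values of a vertex for two different classes.
It is a standard computation with the biased Fourier expansion; see O'Donnell~\cite[Chapter~8]{OD}.
For $f\colon2^V\to\mathbb R$, put
\[
        D_vf(S)=f(S\setminus\{v\})-f(S\cup\{v\}).
\]

\begin{lemma}
\label{lem:fourier}
Let $0<\alpha,\beta\le1/3$.
Place each vertex of $V$ independently in $X$ with probability $\alpha$, in $Y$ with probability $\beta$, and in neither set otherwise.
Then, for all $f,g\colon2^V\to\mathbb R$,
\[
        \sum_{v\in V}\E\bigl[D_vf(X)\,D_vg(Y)\bigr]
        \le
        \sqrt{\frac{\Var f(X)\,\Var g(Y)}{\alpha(1-\alpha)\beta(1-\beta)}}.
\]
\end{lemma}

\begin{proof}
For $I\subseteq V$, let
\[
        \chi_I=\prod_{v\in I}\frac{\one_{v\in X}-\alpha}{\sqrt{\alpha(1-\alpha)}},
        \qquad
        \chi'_I=\prod_{v\in I}\frac{\one_{v\in Y}-\beta}{\sqrt{\beta(1-\beta)}}.
\]
Expand $f(X)=\sum_If_I\chi_I$ and $g(Y)=\sum_Ig_I\chi'_I$ in these orthonormal bases.
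We have $\E\chi_I\chi'_{I'}=0$ for $I\ne I'$, and $\E\chi_I\chi'_I=\rho^{|I|}$, where
\[
        \rho=-\sqrt{\frac{\alpha\beta}{(1-\alpha)(1-\beta)}}\in[-1/2,0).
\]
Also $D_vf(X)=-(\alpha(1-\alpha))^{-1/2}\sum_{I\ni v}f_I\chi_{I\setminus\{v\}}$, and similarly for $g$.
So the sum in the statement equals
\[
        \frac1{\sqrt{\alpha(1-\alpha)\beta(1-\beta)}}
        \sum_{I\ne\emptyset}|I|\,\rho^{|I|-1}f_Ig_I .
\]
Since $|I|\,2^{1-|I|}\le1$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Hitting times for a single class}
\label{sec:hitting}

In this section $w$ is one weighted $r$-graph on $V$, and $S\subseteq V$ is fixed.
Put
\[
        p(t)=1-\ee^{-t/r}\qquad(t\ge0).
\]
Suppose that each vertex $v\notin S$ arrives at a random time $\zeta_v\ge0$.
We call the arrival times \emph{admissible} if they are independent and $\PP(\zeta_v\le t)\ge p(t)$ for all $v$ and $t$.
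For $t\ge0$ and $y>0$, define
\[
        S(t)=S\cup\{v:\zeta_v\le t\},
        \qquad
        U_t=U(S(t)),
        \qquad
        \tau(y)=\inf\{t\ge0:U_t\le y\}.
\]
We call $\tau$ the hitting time from $S$, and abbreviate $u=U(S)$ and $b=b(S)$.

Our aim is the following set of estimates.
The supremum in part~(ii) will let us use a target level which depends on the arrival times.

\begin{proposition}
\label{prop:hitting}
For admissible arrival times, the following hold:
\begin{enumerate}[label=(\roman*)]
\item for every $y>0$,
\[
        \E\tau(y)\le\log_+(u/y)+1;
\]
\item
\[
        \E\sup_{0\le x\le1/2}\bigl(\tau(1-x)-4x\bigr)\le\log_+u+(12+8u)b;
\]
\item if $u\le\Lambda$, where $\Lambda>0$, then for every $z\ge0$,
\[
        \E\bigl(\tau(1/2)-4u-z\bigr)_+\le8b\,\ee^{-z/(8\Lambda^2)}.
\]
\end{enumerate}
\end{proposition}

Admissible times can be coupled with independent exponential times of mean $r$ which are at least as large, and delaying arrivals cannot decrease any $\tau(y)$.
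So for the rest of the section we assume that the times are exponential with mean $r$.
Then $S(t)$ is a Markov chain in which each missing vertex is added at rate $1/r$.
We also assume $u>0$, as otherwise all hitting times vanish; this gives $b>0$.

\begin{lemma}
\label{lem:drift}
If $u>y>0$, then
\[
        \E\tau(y)\le\log(u/y)+\E\bigl[1-U_{\tau(y)}/y\bigr].
\]
\end{lemma}

\begin{proof}
Let $\Phi(x)=\log(x/y)$ for $x\ge y$, and $\Phi(x)=x/y-1$ for $0\le x\le y$.
This function is concave.
While $U_t>y$, the drift of $\Phi(U_t)$ is
\[
        \frac1r\sum_v\Bigl(\Phi\bigl(U_t-J_v(S(t))\bigr)-\Phi(U_t)\Bigr)
        \le-\frac1{rU_t}\sum_vJ_v(S(t))=-1,
\]
by \eqref{eq:marginals}.
Dynkin's formula gives $\E\Phi(U_{\tau(y)})\le\Phi(u)-\E\tau(y)$, which is the assertion.
\end{proof}

The next lemma is a version of Kingman's exponential bound~\cite{Kingman}.

\begin{lemma}
\label{lem:exponential}
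For every finite stopping time $\sigma$, there is a random variable $Z_\sigma\ge0$ such that
\[
        \tau(y)\le\sigma+4(U_\sigma-y)_++Z_\sigma
        \qquad\text{simultaneously for all }y\ge1/2,
\]
and $\PP(Z_\sigma>z)\le\ee^{-z/(8b)}$ for all $z\ge0$.
In particular, $\E Z_\sigma\le8b$.
\end{lemma}

\begin{proof}
For $t\ge\sigma$, put $X_t=(t-\sigma)-4(U_\sigma-U_t)$.
Let $Z_\sigma$ be the supremum of $X_t$ over $\sigma\le t<\tau(1/2)$, and let $Z_\sigma=0$ if this interval is empty.
If $y\ge1/2$ and $\sigma\le t<\tau(y)$, then $U_t>y$, so $t-\sigma\le Z_\sigma+4(U_\sigma-y)$.
Letting $t$ increase to $\tau(y)$ proves the first assertion, which is trivial when $\tau(y)\le\sigma$.

Put $\lambda=1/(8b)$.
Recall that $\ee^{-x}\le1-x+x^2/2$ for $x\ge0$, and that $b(S(t))\le b$ by \eqref{eq:marginals}.
While $U_t>1/2$, the drift of $\ee^{\lambda X_t}$, divided by $\ee^{\lambda X_t}$, is therefore
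\[
        \lambda+\frac1r\sum_v\bigl(\ee^{-4\lambda J_v(S(t))}-1\bigr)
        \le\lambda-4\lambda U_t+8\lambda^2b
        \le0.
\]
So $\ee^{\lambda X_t}$, started at time $\sigma$ and stopped once $U_t\le1/2$, is a nonnegative supermartingale with initial value $1$.
The maximal inequality gives $\PP(Z_\sigma>z)\le\ee^{-\lambda z}$.
\end{proof}

We now bound the amount by which the last vertex overshoots the target, in the spirit of Lorden's inequality~\cite{Lorden}.

\begin{lemma}
\label{lem:overshoot}
If $u>1$, then $\E[1-U_{\tau(1)}]\le(4+8u)b$.
\end{lemma}

\begin{proof}
Dynkin's formula, applied to $(1-U_t)_+$, gives
\[
        \E[1-U_{\tau(1)}]
        =\frac1r\sum_v\E\int_0^{\tau(1)}\bigl(J_v(S(t))-(U_t-1)\bigr)_+\,dt.
\]
Write $J_v=J_v(S)$.
The integrand belonging to $v$ is at most $J_v$, and it vanishes for $t<\tau(1+J_v)$.
Lemma~\ref{lem:exponential}, with $\sigma=\tau(1+J_v)$ and $y=1$, shows that
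\[
        \E\bigl[\tau(1)-\tau(1+J_v)\bigr]\le4J_v+8b.
\]
Hence
\[
        \E[1-U_{\tau(1)}]\le\frac1r\sum_vJ_v(4J_v+8b)=4b+8ub.
        \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hitting}]
Part~(i) follows from Lemma~\ref{lem:drift}, since $\tau(y)=0$ when $u\le y$.

Lemmas~\ref{lem:drift} and~\ref{lem:overshoot} give $\E\tau(1)\le\log_+u+(4+8u)b$.
By Lemma~\ref{lem:exponential} with $\sigma=\tau(1)$,
\[
        \tau(1-x)-4x\le\tau(1)+Z_{\tau(1)}
        \qquad(0\le x\le1/2).
\]
Taking the supremum and then the expectation proves~(ii).

Finally, Lemma~\ref{lem:exponential} with $\sigma=0$ gives $\tau(1/2)\le4u+Z_0$, and $\E(Z_0-z)_+\le8b\,\ee^{-z/(8b)}$.
Since $b\le\Lambda^2$ by \eqref{eq:b}, this proves~(iii).
\end{proof}

Part~(i) is already enough for the bound with a factor $\ee$.

\begin{proof}[Proof of Proposition~\ref{prop:factor-e}]
Put $c=-r\log(1-1/k)$, so that $p(c)=1/k$, and scale $w$ so that $|w|=\ee^c$.
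We need a partition with $U(V_i)\le\ee$ for all $i$, and we may assume $c>1$.
Take $S=\emptyset$, so that $S(t)$ is a random subset of density $p(t)$.
By Proposition~\ref{prop:hitting}(i), $\E\tau(\ee)\le c$.
Since $p$ is increasing and strictly concave, and $\tau(\ee)$ is not constant,
\[
        \int_0^1\PP\bigl(U(V_s)>\ee\bigr)\,ds=\E\,p(\tau(\ee))<p(c)=\frac1k,
\]
where $V_s$ is the random subset of $V$ of density $s$.
Lemma~\ref{lem:knife} gives $k$ disjoint sets with $U\le\ee$.
Any remaining vertices may be distributed arbitrarily.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Put $c=-r\log(1-1/k)$ as before, and note that $c\ge r/k$.
Scale the weights so that $|w_i|=\ee^c$ for all $i$.
Let $U_i$, $J_{i,v}$ and $b_i$ be the functions $U$, $J_v$ and $b$ belonging to $w_i$.
Our task is to find a partition with $U_i(V_i)\le1$ for every $i$.

By Lemma~\ref{lem:knife}, applied to the families $\{X\subseteq P:U_i(B_i'\cup X)\le1\}$, the theorem is a consequence of the following statement.

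\begin{proposition}
\label{prop:partial}
There is an absolute constant $C$ such that, for $k\ge3$ and $r\ge Ck$, some partition $V=B_1'\cup\cdots\cup B_k'\cup P$ satisfies
\[
        \sum_{i=1}^k\int_0^1\PP\bigl(U_i(B_i'\cup P_s)>1\bigr)\,ds<1.
\]
\end{proposition}

\subsection{The random partition and the transfers}

We first fix the constants.
Let $\mu=\ee^2$, and for $u\ge0$ define
\[
        \varphi(u)=
        \begin{cases}
        u/\ee,&u\le\ee,\\
        \log u,&u\ge\ee,
        \end{cases}
        \qquad
        \psi(u)=1+\frac u\mu-\varphi(u).
\]
The function $\varphi$ is concave and satisfies $\varphi\ge\log_+$, and $\psi$ is the gap between $\varphi$ and its tangent at $\mu$.
Thus $\psi$ is convex, is positive except at $\mu$, and increases to infinity on $[\mu,\infty)$.
Put
\[
        \Lambda=60,
        \qquad
        L=2\Lambda^2(12+8\Lambda),
        \qquad
        z=8\Lambda^2\log(32\Lambda^2),
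        \qquad
        K=4\Lambda+z.
\]
Note that $\psi(\Lambda)>4$.
Choose $\Lambda_1\ge\Lambda$ with $\psi(\Lambda_1)\ge8K$.
Since $\psi''(\mu)>0$, there is a constant $M$ such that
\begin{equation}
\label{eq:stability}
        \bigl(\min\{u,\Lambda_1\}-\mu\bigr)^2\le M\psi(u)
        \qquad\text{for all }u\ge0.
\end{equation}
Finally, let
\begin{equation}
\label{eq:C}
        C=\max\bigl\{2(L+2),\ 24(4+2K)L\ee^LM/\Lambda\bigr\}.
\end{equation}
None of these constants depends on $r$ or $k$.

Define
\[
        p_A=p(c-2-L),
        \qquad
        p_B=p(c-2),
        \qquad
        p_R=p_B-p_A,
        \qquad
        p_P=1-kp_B.
\]
We have $c\ge C\ge2(L+2)$, and $p$ is concave with $p(0)=0$ and $p(c)=1/k$.
Hence
\begin{equation}
\label{eq:densities}
        \frac1{2k}\le p_A<p_B<\frac1k,
        \qquad
        p_R\le\frac Lr\le\ee^{L/r}-1=\frac{p_R}{1-p_B}.
\end{equation}

Partition $V$ at random into \emph{cores} $A_1,\ldots,A_k$, \emph{reserves} $R_1,\ldots,R_k$, and a \emph{pool} $P$.
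Each vertex independently enters a given core with probability $p_A$, a given reserve with probability $p_R$, and the pool with probability $p_P$.
Put
\[
        B_i=A_i\cup R_i,
        \qquad
        u_i=U_i(B_i),
        \qquad
        \widetilde u_i=\ee^{-L}U_i(A_i),
        \qquad
        \Delta_i=\E\psi(u_i).
\]
We have $\E u_i=\ee^c(1-p_B)^r=\mu$.
Since $u_i=0$ with positive probability,
\begin{equation}
\label{eq:gain}
        \E\varphi(u_i)=2-\Delta_i,
        \qquad
        \Delta_i>0.
\end{equation}
The number $\Delta_i$ is the stability gain of class $i$.
A vertex outside $A_i$ lies in $R_i$ with probability $p(L)$, so $\E[u_i\mid A_i]=\widetilde u_i$.
Jensen's inequality now gives
\begin{equation}
\label{eq:core-gain}
        \E\psi(\widetilde u_i)\le\Delta_i.
\end{equation}

We next describe the transfers, reading indices modulo $k$.
Give every vertex $v$ an independent uniform mark $\eta_v\in[0,1]$.
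Class $i$ \emph{requests} from class $i+1$ the set
\[
        Y_i=
        \begin{cases}
        \{v\in R_{i+1}:\eta_v\le J_{i,v}(B_i)/\Lambda\},&u_i\le\Lambda,\\
        \emptyset,&u_i>\Lambda.
        \end{cases}
\]
To measure the effect on class $i$ of the request made to it, put
\[
        \ell_i=\one_{\widetilde u_i\le\Lambda_1}\sum_{v\in Y_{i-1}}J_{i,v}(A_i).
\]
Class $i$ \emph{accepts} if $\widetilde u_i\le\Lambda_1$ and $\ell_i\le1/2$, and in that case $Y_{i-1}$ is moved from class $i$ to class $i-1$.
Let $F_i$ be the event that class $i$ does not accept.
All accepted transfers are made simultaneously, turning $B_1,\ldots,B_k$ into disjoint sets $B_1',\ldots,B_k'$.

Let $x_i=\ell_i$ if class $i$ accepts, and $x_i=0$ otherwise.
Then $x_i\le\min\{\ell_i,1/2\}$.
An edge which class $i$ ceases to meet when it gives up $Y_{i-1}$ is missed by $A_i$ and contains a vertex of $Y_{i-1}$.
Consequently, for every $X\subseteq P$,
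\begin{equation}
\label{eq:damage}
\begin{aligned}
        U_i(B_i'\cup X)&\le U_i(B_i\cup X)+x_i&&\text{always},\\
        U_i(B_i'\cup X)&\le U_i(B_i\cup Y_i\cup X)+x_i&&\text{if $F_{i+1}$ does not occur}.
\end{aligned}
\end{equation}

It remains to express the demands as times.
Put
\[
        s(t)=\frac{p(c-2+t)-p_B}{p_P}=\frac{1-p_B}{p_P}\,p(t).
\]
This function is increasing and concave, with $s(0)=0$ and $s(2)=1/k$, and it takes the value $1$ at some finite $t^*$.
Give every vertex another independent uniform variable $\theta_v\in[0,1]$.
Let $\zeta_v=s^{-1}(\theta_v)$ for $v\in P$, and $\zeta_v=t^*$ for $v\notin P$.
Let $t_i$ be the least $t<t^*$ for which
\[
        U_i\bigl(B_i'\cup\{v\in P:\zeta_v\le t\}\bigr)\le1,
\]
and let $t_i=t^*$ if there is no such $t$.
Conditional on the partition and the marks,
\begin{equation}
\label{eq:demand}
        \int_0^1\PP\bigl(U_i(B_i'\cup P_s)>1\bigr)\,ds=\E_\theta\,s(t_i).
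\end{equation}
We shall show that the average of the numbers $\E t_i$ is less than $2$.

\subsection{The receiving class}

The requested vertices compensate for the overshoot, which leaves the following bound.

\begin{lemma}
\label{lem:receiving}
For every $i\in[k]$,
\[
        \E t_i\le2-\frac{\Delta_i}2+4\E\ell_i+K\,\PP(F_{i+1}).
\]
\end{lemma}

\begin{proof}
Condition on the set $B_i$.
The times $\zeta_v$ with $v\notin B_i$ are then independent, and for $t<t^*$,
\[
        \PP(\zeta_v\le t\mid B_i)=\frac{p_Ps(t)}{1-p_B}=p(t).
\]
All of them are at most $t^*$, so they are admissible.
Given $B_i$, whether $v\in Y_i$ depends only on the part containing $v$ and on $\eta_v$, and $Y_i$ is disjoint from $P$.
If we also condition on $Y_i$, then the times with $v\notin B_i\cup Y_i$ remain independent, and the probabilities above do not decrease.
So these times are again admissible.

Let $\tau$ and $\tau'$ be the hitting times for $w_i$ from $B_i$ and from $B_i\cup Y_i$, respectively.
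Only pool vertices arrive before time $t^*$, and $t_i\le t^*$.
Hence \eqref{eq:damage} gives
\begin{equation}
\label{eq:two-bounds}
        t_i\le\tau(1/2)\quad\text{always},
        \qquad
        t_i\le\tau'(1-x_i)\quad\text{if $F_{i+1}$ does not occur}.
\end{equation}

\smallskip\noindent\emph{Case 1: $u_i>\Lambda$.}
By Proposition~\ref{prop:hitting}(i),
\begin{equation}
\label{eq:large-case}
        \E[t_i\mid B_i]\le\log(2u_i)+1\le\varphi(u_i)+2.
\end{equation}

\smallskip\noindent\emph{Case 2: $u_i\le\Lambda$.}
Define the nonnegative random variables
\[
        W=\sup_{0\le x\le1/2}\bigl(\tau'(1-x)-4x\bigr),
        \qquad
        W'=\bigl(\tau(1/2)-4u_i-z\bigr)_+.
\]
By \eqref{eq:two-bounds},
\begin{equation}
\label{eq:pathwise}
        t_i\le W+W'+4\ell_i+K\one_{F_{i+1}}.
\end{equation}
We claim that
\begin{equation}
\label{eq:small-case}
        \E[W+W'\mid B_i]\le\varphi(u_i).
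\end{equation}

In the proof of this claim, all expectations are conditional on $B_i$.
Write $u'=U_i(B_i\cup Y_i)$, $b=b_i(B_i)$ and $b'=b_i(B_i\cup Y_i)$.
Proposition~\ref{prop:hitting}(ii) and~(iii), together with the choice of $z$, give
\begin{equation}
\label{eq:W}
        \E[W+W']\le\E\varphi(u')+(12+8\Lambda)\E b'+\frac b{4\Lambda^2}.
\end{equation}
For an edge $e$ missed by $B_i$, put
\[
        a_e=\frac1r\sum_{v\in e}J_{i,v}(B_i)\in[0,\Lambda],
        \qquad
        q_e=\PP(e\cap Y_i=\emptyset).
\]
By \eqref{eq:densities}, the vertices $v\in e$ lie in $Y_i$ independently, with probabilities at least $LJ_{i,v}(B_i)/(r\Lambda)$.
Therefore
\[
        q_e\le\ee^{-La_e/\Lambda}\le\frac1{1+La_e/\Lambda}.
\]
Since $a_e\le\Lambda$ and $L\ge1$, this implies
\[
        q_ea_e\le\frac\Lambda L(1-q_e),
        \qquad
        a_e\le2\Lambda(1-q_e).
\]
Let $\Gamma=u_i-\E u'=\sum_ew_i(e)(1-q_e)$, the sum being over the edges missed by $B_i$.
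From \eqref{eq:marginals} and \eqref{eq:b} we get
\[
        \E b'\le\sum_ew_i(e)q_ea_e\le\frac{\Lambda\Gamma}L,
        \qquad
        b=\sum_ew_i(e)a_e\le2\Lambda\Gamma.
\]
By the choice of $L$, each of the last two terms in \eqref{eq:W} is at most $\Gamma/(2\Lambda)$.
On the other hand, $\varphi$ is concave and has slope at least $1/\Lambda$ on $[0,\Lambda]$, so
\[
        \E\varphi(u')\le\varphi(u_i-\Gamma)\le\varphi(u_i)-\frac\Gamma\Lambda.
\]
This proves \eqref{eq:small-case}.

\smallskip
Averaging \eqref{eq:large-case}, \eqref{eq:pathwise} and \eqref{eq:small-case} over $B_i$ yields
\[
        \E t_i\le\E\varphi(u_i)+2\PP(u_i>\Lambda)+4\E\ell_i+K\,\PP(F_{i+1}).
\]
As $\psi(\Lambda)>4$, we have $\PP(u_i>\Lambda)\le\Delta_i/4$.
The lemma now follows from \eqref{eq:gain}.
\end{proof}

\subsection{The giving class}

We now show that the transfers cost little in comparison with the gains.

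\begin{lemma}
\label{lem:giving}
For every $i\in[k]$,
\[
        \PP(F_i)\le\frac{\Delta_i}{8K}+2\E\ell_i,
        \qquad
        \E\ell_i\le\frac kr\cdot\frac{3L\ee^LM}\Lambda\sqrt{\Delta_{i-1}\Delta_i}.
\]
\end{lemma}

\begin{proof}
The event $F_i$ requires $\widetilde u_i>\Lambda_1$ or $\ell_i>1/2$.
The first inequality thus follows from \eqref{eq:core-gain}, the bound $\psi(\Lambda_1)\ge8K$, and Markov's inequality.

For the second, define
\[
        f(S)=\min\{U_{i-1}(S),\Lambda\},
        \qquad
        g(S)=\min\{U_i(S),\ee^L\Lambda_1\}.
\]
Both functions are nonincreasing in $S$, so $D_vf\ge0$ and $D_vg\ge0$.
A vertex $v\in R_i$ lies in neither $B_{i-1}$ nor $A_i$.
For such a vertex,
\[
        \one_{u_{i-1}\le\Lambda}\,J_{i-1,v}(B_{i-1})\le D_vf(B_{i-1}),
        \qquad
        \one_{\widetilde u_i\le\Lambda_1}\,J_{i,v}(A_i)\le D_vg(A_i).
\]
The right-hand sides do not depend on which part contains $v$.
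Averaging over the marks and then over the partition, we obtain
\[
        \E\ell_i\le\frac{p_R}\Lambda\sum_{v\in V}\E\bigl[D_vf(B_{i-1})\,D_vg(A_i)\bigr].
\]

The sets $B_{i-1}$ and $A_i$ are disjoint, and their densities lie between $1/(2k)$ and $1/k\le1/3$.
So Lemma~\ref{lem:fourier} applies, and both $p_A(1-p_A)$ and $p_B(1-p_B)$ are at least $1/(3k)$.
Using $p_R\le L/r$, we conclude that
\[
        \E\ell_i\le\frac{3kL}{\Lambda r}\sqrt{\Var f(B_{i-1})\,\Var g(A_i)}.
\]
Since $\mu\le\Lambda\le\Lambda_1$, inequalities \eqref{eq:stability} and \eqref{eq:core-gain} give
\begin{align*}
        \Var f(B_{i-1})&\le\E\bigl(\min\{u_{i-1},\Lambda\}-\mu\bigr)^2\le M\Delta_{i-1},\\
        \Var g(A_i)&\le\ee^{2L}\,\E\bigl(\min\{\widetilde u_i,\Lambda_1\}-\mu\bigr)^2\le\ee^{2L}M\Delta_i.
\end{align*}
Substituting these bounds completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:partial}}

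\begin{proof}[Proof of Proposition~\ref{prop:partial}]
Put $\Delta=\sum_i\Delta_i>0$.
Summing Lemma~\ref{lem:receiving} over $i$ and using the first inequality of Lemma~\ref{lem:giving}, we get
\[
        \sum_{i=1}^k\E t_i\le2k-\frac{3\Delta}8+(4+2K)\sum_{i=1}^k\E\ell_i.
\]
By the AM--GM inequality, $\sum_i\sqrt{\Delta_{i-1}\Delta_i}\le\Delta$.
Since $r\ge Ck$, the second inequality of Lemma~\ref{lem:giving} and \eqref{eq:C} show that the last term above is at most $\Delta/8$.
Hence
\[
        \sum_{i=1}^k\E t_i\le2k-\frac\Delta4<2k.
\]
As $s$ is concave and strictly increasing,
\[
        \sum_{i=1}^k\E s(t_i)\le k\,s\Bigl(\frac1k\sum_{i=1}^k\E t_i\Bigr)<k\,s(2)=1.
\]
By \eqref{eq:demand}, some outcome of the random partition and the marks gives sets $B_1',\ldots,B_k',P$ with the required property.
This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:negative}}
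\label{sec:negative}

One construction serves for all three parts.
Let $X$ and $Y$ be disjoint sets with $|X|=n\ge r-1$.
The edges of $G$ are all sets consisting of $r-1$ vertices of $X$ and one vertex of $Y$.
We keep $r$, $k$ and $n$ fixed and let $|Y|$, and hence the number of edges, tend to infinity.

A class containing $j$ vertices of $X$ and a proportion $y$ of $Y$ misses a proportion $h(j)(1-y)$ of the edges, where
\[
        h(j)=\binom{n-j}{r-1}\bigg/\binom n{r-1}.
\]
Put $T=(1-1/k)^r$.
It suffices to find $n$ and $T'>T$, independent of $|Y|$, such that in every $k$-partition some class misses a proportion at least $T'$ of the edges.

\begin{proof}[Proof of part \textup{(i)}]
Take $n=r-1$.
At least $k-r+1$ classes avoid $X$, and one of them meets a proportion at most $1/(k-r+1)$ of the edges.
The function
\[
        x\longmapsto1-(1-1/k)^x-\frac1{k-x+1}
\]
is concave on $[1,k-1]$ and vanishes at $x=1$.
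It is positive at $x=k-1$, because $(1-1/k)^{k-1}\le4/9$ for $k\ge3$.
So it is positive at $x=r$, which gives $1/(k-r+1)<1-T$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Take $n=2k-5$, so that $h(1)=(k-4)/(2k-5)$.
We have
\[
        \log\frac T{h(1)}\le-1-\frac1{2k}+\log\frac{2k-5}{k-4}.
\]
The right-hand side is decreasing for $k\ge17$, and at $k=17$ it is less than $-0.227<\log(4/5)$.
Thus $T':=\frac45h(1)$ satisfies $T<T'<3/5$.

Suppose that every class misses a proportion less than $T'$ of the edges.
A class with exactly one vertex of $X$ then contains more than $1/5$ of $Y$, and a class with no vertex of $X$ contains more than $2/5$ of $Y$.
Since
\[
        \sum_{i=1}^k\bigl(2-|V_i\cap X|\bigr)_+\ge2k-n=5,
\]
the proportions of $Y$ add up to more than $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
Put $j=\lceil4/\varepsilon\rceil$ and $t=\lfloor\sqrt k\rfloor$, and take $n=(j+1)k-t$.
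Since $\sum_i(j+1-|V_i\cap X|)=t$, at least $t/(j+1)$ classes contain at most $j$ vertices of $X$.
One of them contains a proportion at most $(j+1)/t$ of $Y$, and so misses a proportion at least
\[
        T':=h(j)\Bigl(1-\frac{j+1}t\Bigr)
\]
of the edges.

Write $\gamma=r/k\in[1,2-\varepsilon]$ and $x=\gamma/(j+1)$, so that $1/(j+1)\le x\le\varepsilon/2$.
As $k\to\infty$, uniformly in $\gamma$,
\[
        T'=\Bigl(1-\frac{j+1}t\Bigr)\prod_{i=0}^{j-1}\Bigl(1-\frac{r-1}{n-i}\Bigr)=(1+o(1))(1-x)^j.
\]
Using $jx=\gamma-x$, we find
\[
        -j\log(1-x)
        \le jx+\frac{jx^2}{2(1-x)}
        =\gamma-\frac{x(2-\gamma-x)}{2(1-x)}
        \le\gamma-\frac\varepsilon{4(j+1)}.
\]
Therefore $T'>\ee^{-\gamma}\ge T$ once $k$ is large in terms of $\varepsilon$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

Corollary~\ref{cor:threshold} gives the order of magnitude of the uniformity from which Conjecture~\ref{conj:bs} holds.
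Two finer questions remain.

\subsection*{The constant in the threshold}

The constant $2$ in Theorem~\ref{thm:negative} has a simple heuristic explanation.
Suppose that every vertex lies in a small proportion $a$ of the edges, and that these proportions stay about the same as a class is built up.
On the logarithmic scale, a class then gains about $ra/(2k)$ from concavity and loses at most $a$ on its last vertex.
The two amounts agree when $r=2k$.
Our transfers lose large constant factors, so they cannot reach this value.

\begin{problem}
Is it true that $r_0(k)=(2+o(1))k$?
\end{problem}

\subsection*{Partitions into $r$ classes}

On the diagonal $r=k$, the conjecture holds for $r=3$ by~\cite{ST} and fails for $r\ge17$ by Theorem~\ref{thm:negative}.
In the construction of Section~\ref{sec:negative}, the vertices of $Y$ can make up for a few classes which receive too little of $X$, but not for many.
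This suggests that the conjecture survives for some further small values of $r$.

\begin{problem}
For which $4\le r\le16$ does Conjecture~\ref{conj:bs} hold with $k=r$?
\end{problem}

\section*{Declaration on the use of AI}

The results, proofs and text of this paper were produced by an artificial intelligence system.
They have not been checked by a human reader or by a proof assistant.

\begin{thebibliography}{99}

\bibitem{Beck}
J.~Beck.
On $3$-chromatic hypergraphs.
\emph{Discrete Math.}, 24:127--137, 1978.

\bibitem{BRT}
B.~Bollob\'as, B.~Reed, and A.~Thomason.
An extremal function for the achromatic number.
In \emph{Graph Structure Theory}, pages 161--165. Amer. Math. Soc., 1993.

\bibitem{BS1993}
B.~Bollob\'as and A.~D. Scott.
Judicious partitions of graphs.
\emph{Period. Math. Hungar.}, 26:125--137, 1993.

\bibitem{BS1997}
B.~Bollob\'as and A.~D. Scott.
Judicious partitions of hypergraphs.
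\emph{J. Combin. Theory Ser. A}, 78:15--31, 1997.

\bibitem{BS2000}
B.~Bollob\'as and A.~D. Scott.
Judicious partitions of $3$-uniform hypergraphs.
\emph{European J. Combin.}, 21:289--300, 2000.

\bibitem{CK}
D.~D. Cherkashin and J.~Kozik.
A note on random greedy coloring of uniform hypergraphs.
\emph{Random Structures Algorithms}, 47:407--413, 2015.

\bibitem{DS}
L.~E. Dubins and E.~H. Spanier.
How to cut a cake fairly.
\emph{Amer. Math. Monthly}, 68:1--17, 1961.

\bibitem{Has2012}
J.~Haslegrave.
The Bollob\'as--Thomason conjecture for $3$-uniform hypergraphs.
\emph{Combinatorica}, 32:451--471, 2012.

\bibitem{Has2014}
J.~Haslegrave.
Judicious partitions of uniform hypergraphs.
\emph{Combinatorica}, 34:561--572, 2014.

\bibitem{HWZZ}
J.~Hou, S.~Wu, Q.~Zeng, and W.~Zhu.
The Bollob\'as--Scott conjecture for $4$-uniform hypergraphs.
\emph{SIAM J. Discrete Math.}, 32:505--521, 2018.

\bibitem{Kallenberg}
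O.~Kallenberg.
Spreading and predictable sampling in exchangeable sequences and processes.
\emph{Ann. Probab.}, 16:508--534, 1988.

\bibitem{Kingman}
J.~F.~C. Kingman.
A martingale inequality in the theory of queues.
\emph{Proc. Cambridge Philos. Soc.}, 60:359--361, 1964.

\bibitem{LZerror}
S.~Lin and Q.~Zeng.
The $O(m^{2/3})$ error term for judicious partitions of $3$-uniform hypergraphs.
arXiv:2610.09864, 2026.

\bibitem{LZmixed}
S.~Lin and Q.~Zeng.
On several judicious partitioning problems of graphs and hypergraphs.
arXiv:2610.19800, 2026.

\bibitem{LZr}
S.~Lin and Q.~Zeng.
Judicious $r$-partitions of $r$-uniform hypergraphs.
arXiv:2611.13660, 2026.

\bibitem{LL}
X.~Liu and J.~Luo.
The spectral radius of $k$-chromatic $r$-graphs.
arXiv:2605.14755, 2026.

\bibitem{Lorden}
G.~Lorden.
On excess over the boundary.
\emph{Ann. Math. Statist.}, 41:520--527, 1970.

\bibitem{MYY}
J.~Ma, P.~Yan, and X.~Yu.
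On several partitioning problems of Bollob\'as and Scott.
\emph{J. Combin. Theory Ser. B}, 100:631--649, 2010.

\bibitem{MY}
J.~Ma and X.~Yu.
Partitioning $3$-uniform hypergraphs.
\emph{J. Combin. Theory Ser. B}, 102:212--232, 2012.

\bibitem{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{Pluhar}
A.~Pluh\'ar.
Greedy colorings of uniform hypergraphs.
\emph{Random Structures Algorithms}, 35:216--221, 2009.

\bibitem{ST}
H.~Spink and M.~Tiba.
Judiciously $3$-partitioning $3$-uniform hypergraphs.
arXiv:1810.01731, 2018.

\end{thebibliography}
\end{document}
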